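\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CE}{\mathcal E}\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}\newcommand{\st}{\mathsf t}
\newcommand{\Nm}{\operatorname{N}}\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

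\begin{document}

\title{Irrationality of limiting periods of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that limiting periods of an elliptic curve, summed against a genus character of a real quadratic field, detect analytic rank two. With at most one exception in each family of twists, the central value is an irrational multiple of a period of the curve exactly when the $L$-function has a double zero.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the periods which Reznikov \cite{R} attached to a geodesic that leaves a cusp and spirals onto a closed geodesic. He continued them meromorphically, found their residues, and asked what they mean arithmetically. We answer this for central values, in the case of the weight two form of an elliptic curve.

The answer is best compared with Heegner points. Let $A/\Q$ be an elliptic curve of conductor $N$ with newform $f=\sum a_ne(nz)$, where $e(z)=e^{2\pi iz}$, and put
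\[
\CE(z)=\sum_{n\ge1}\frac{a_n}{n}e(nz).
\]
After an isogeny we have $A(\C)=\C/\Lambda$, where $\Lambda$ is the period lattice of $d\CE$. Then $\CE$ induces the modular parametrization $\Phi:X=X_0(N)\to A$. Summing $\CE$ over the ideal classes of an imaginary quadratic field gives a Heegner point. By Gross and Zagier \cite{GZ}, it has infinite order exactly when the $L$-function over that field has a \emph{simple} zero. Limiting periods give a value to the same series at a \emph{real} quadratic number. We prove that, with at most one exceptional field, the resulting point has infinite order exactly when the $L$-function has a \emph{double} zero.

\subsection{Limiting cycles}
For a fundamental discriminant $\Delta$ (possibly $1$), let $A^\Delta$ be the quadratic twist. We view $A^\Delta(\Q)$ as the subgroup of $A(\Qb)\subset A(\C)$ on which the Galois group acts by $\chi_\Delta$. Call a pair $(D_1,D_2)$ of coprime fundamental discriminants \emph{admissible} if $D=D_1D_2>1$, all primes dividing $N$ split in $K=\Q(\sqrt D)\subset\R$, and $A^{D_1}$ has root number $-1$. Then $A^{D_2}$ has root number $-1$ too. Let $\psi$ be the genus character of $K$ attached to the pair. The function
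\[
L(A/K,\psi,s)=L(A^{D_1},s)L(A^{D_2},s)
\]
vanishes to order at least two at $s=1$.

Write $x\mapsto x'$ for the conjugation of $K$. Let $\eps>1$ generate the totally positive units, and put $R=2\log\eps$. Choose a homomorphism $\lambda$ from the fractional ideals to $\R$ with
\[
\lambda(x\CO_K)\equiv\log|x/x'|\pmod{\Q R}.
\]
It is unique modulo $\Q R$, and $\lambda(\fb')\equiv-\lambda(\fb)$.

Fix an ideal $\fn$ with $\CO_K/\fn\simeq\Z/N$. In each narrow class choose an ideal $\fa_\alpha=\Z\alpha+\Z$ with $\alpha>\alpha'$ and $\fn\fa_\alpha=\Z N\alpha+\Z$. (Divide an ideal $\fa$ by a totally positive element of $\fn\fa$ which is primitive in $\fa$.) The vertical line over $\alpha$ projects to a limiting cycle on $X$, which spirals onto a closed geodesic of period $R$.

\subsection{Limiting periods of elliptic curves}
With $y_\alpha=(\alpha-\alpha')e^{\lambda(\fa_\alpha)}$, put
\[
I(s,\alpha)=2\pi\int_0^\infty f(\alpha+iy)\Big(\frac y{y_\alpha}\Big)^{s-1}dy
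=\frac{\Gamma(s)}{(2\pi y_\alpha)^{s-1}}\sum_{n\ge1}\frac{a_n}{n^s}e(n\alpha)
\]
for large $\Re s$, and $I_\psi(s)=\sum_\alpha\psi(\fa_\alpha)I(s,\alpha)$. Let $\Omega$ generate $\Lambda\cap\R\sqrt{D_1}$. Our main theorem describes $I_\psi$ at the central point.

\begin{thmA}
For an admissible pair, the continuation of $I_\psi(s)$ is regular at $s=1$, and $I_\psi(1)\in\beta\Omega+\Q\Lambda$ for a real number $\beta=\beta(D_1,D_2)$.

\textup{(i)} If $L''(A/K,\psi,1)=0$, then $\beta$ is rational.

\textup{(ii)} Fix $D_1$, and let $D_2$ run over the discriminants for which the pair is admissible and $L''(A/K,\psi,1)\ne0$. After omitting at most one $D_2$, the numbers $\eps^\beta$ are transcendental, and multiplicatively independent modulo $\Qb^\times$. In particular the numbers $\beta$ are irrational.
\end{thmA}

We deduce this from a height formula and a transcendence theorem. Let $a,b$ be disjoint divisors of degree zero on a curve over $\Q$, with points rational over a number field $H\supset K$. Denote N\'eron's complex symbol by $\langle a,b\rangle$, and his symbol at a prime $w$ of $H$ by $i_w(a,b)\in\Q$. For $a=\operatorname{div}g$ they equal $\log|g(b)|$ and $\operatorname{ord}_wg(b)$. Put
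\begin{equation}\label{pair}
[a,b]=\frac1{[H:\Q]}\Big(\sum_{\tau:H\to\C}\frac{\tau\sqrt D}{\sqrt D}\langle\tau a,\tau b\rangle-\sum_wi_w(a,b)\lambda(\Nm_{H/K}w)\Big)
\end{equation}
in $\R/\Q R$. This vanishes on principal divisors, so it is a pairing on the Jacobian. It is the circle pairing of Mazur and Tate \cite{MT}, taken modulo torsion. Dropping the signs and using $\log\Nm w$ in place of $\lambda(\Nm_{H/K}w)$ gives the N\'eron--Tate pairing, whose quadratic form we call $\hat h$.

\begin{thmB}
Suppose that $L''(A/K,\psi,1)\ne0$, and let $P_i\in A^{D_i}(\Q)$ have infinite order. Then
\[
\kappa=\Big(\frac{\sqrt D\,L'(A^{D_1},1)L'(A^{D_2},1)}{|\Omega|^2\,\hat h(P_1)\hat h(P_2)}\Big)^{1/2}
\]
is rational, and $\beta R\equiv\pm\kappa\,[P_1,P_2]\pmod{\Q R}$.
\end{thmB}

The points $P_i$ exist by \cite{GZ}. Theorem B alone does not exclude that both sides always vanish. The next theorem gives the non-degeneracy of the circle pairing.

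\begin{thmC}
Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice with algebraic invariants. Let $\Omega$ be a primitive period with quasi-period $\eta$, and put $\theta(z)=\sigma(z)e^{-\eta z^2/2\Omega}$. Suppose that $u_0,u_1,u_2\in\R\Omega$, that $\Omega,u_0,u_1,u_2$ are linearly independent over $\Q$, and that the $\wp(u_i)$ are algebraic. Then at least one of the numbers
\[
\Theta_j=\frac{\theta(u_0+u_j)}{\theta(u_0)\theta(u_j)},\qquad j=1,2,
\]
is transcendental.
\end{thmC}

\begin{rems}
1. If $D_1=1$ and $K$ has narrow class number one, then $I_\psi(1)$ is just the value at $s=1$ of $\sum a_ne(n\alpha)n^{-s}$. In general, the residue of $I(s,\alpha)$ at $s=1$ is the limiting modular symbol of Manin and Marcolli \cite{MM}. Our results concern the next Laurent coefficient. If $L'(A^{D_1},1)\ne0$, infinitely many $D_2$ occur in (ii), by \cite{FH}.

2. For trivial $\psi$, Bertolini and Darmon \cite{BD} conjectured that a derived period along closed geodesics is given by the circle pairing, and tested this numerically. They also proposed a variant of the formula of \cite{GKZ} for this pairing. Theorem B and \eqref{gkz} are statements of these two kinds, for all genus characters. Their conjecture is in $\R/\Z$. We work modulo torsion and do not claim the exact conjecture.

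3. The proof of Theorem B follows the term by term comparison of \cite{GZ} and \cite{GKZ}, with the derivative taken along the real quadratic torus. The $K$-valued degree of an isogeny is as in Howard and Yang \cite{HY}. Crossings of geodesics with a modular symbol are indexed by ideals in Darmon, Pozzi and Vonk \cite{DPV}. A logarithmic weight along a real quadratic torus is used by Bruinier, Li and Yang \cite{BLY}.

4. The vanishing of such pairings is tied to Bertrand's problem on points of relative height zero \cite{Be}. The usual count of parameters in Schneider's method, even with Ramachandra's use of a common period \cite{Ra}, asks for two independent points in place of $u_0$. A curve of rank one has only one. We impose multiplicities in all directions and extrapolate as in Baker's method \cite{Ba}. This succeeds because the Schwarz lemma on a cylinder gains the \emph{square} of the number of zeros.

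5. We expect that (ii) has no exception, but cannot prove it. That would require Theorem C for a single $\Theta_j$, much as the four exponentials conjecture strengthens the six exponentials theorem. One direction has no exception: if $\beta$ is irrational, then both twists have analytic rank one. Our method says nothing about Maass forms.
\end{rems}

\section{Proof}

We first prove Theorem C and deduce Theorem A(ii). The rest of Theorem A is proved together with Theorem B in Sections \ref{setup}--\ref{end}.

\subsection{Theta quotients}
The notation introduced here is used only in this section. Suppose that $\Theta_1$ and $\Theta_2$ are algebraic. For $x\in\Z^3$ put $u(x)=\sum x_iu_i$, and let $|x|$ be the maximum norm. Choose a complex quadratic form $q$ on $\Z^3$ with $e^{q(x)}=\sigma(u(x))$ whenever $x$ is a basis vector or a sum of two different ones. Put
\[
\Psi_x(z)=\sigma(z+u(x))\exp\Big(-z\sum x_i\zeta(u_i)-q(x)\Big).
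\]
A finite family in a number field $k$ has \emph{size} at most $s$ if it has a common denominator at most $e^s$ and all its conjugates have modulus at most $e^s$. A non-zero member then has modulus at least $e^{-2[k:\Q]s}$.

\subsubsection{Claim A}
\emph{There is a number field $k$ such that, for $T\ge2$ and $1\le Y\le2^T$, the numbers $\Psi_x^{(a)}(0)$ with $0<|x|\le Y$ and $a\le T$ lie in $k$ and have size $O(Y^2T\log T)$.}

We use the identities
\begin{equation}\label{add}
\sigma(z+w)\sigma(z-w)=\sigma(z)^2\sigma(w)^2(\wp(w)-\wp(z))
\end{equation}
and $\sigma(2z)=-\wp'(z)\sigma(z)^4$. They show that the class of $\sigma(u(x))$ in the $\Q$-vector space $\C^\times/\Qb^\times$, taken to be trivial for $x=0$, satisfies the parallelogram law. So this class is a quadratic form in $x$, and $\Psi_x(0)\in\Qb^\times$ for $x\ne0$. By the addition formula for $\zeta$, the function $\Psi_x'/\Psi_x$ is also algebraic at $0$.

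The functions $\Psi_x$, $\Psi_x'/\Psi_x$, $\wp(z+u(x))$ and $\wp'(z+u(x))$ generate a ring stable under $d/dz$. For $0<|x|\le3$, the derivatives $\Psi_x^{(a)}(0)$ with $a=O(T)$ therefore lie in a fixed field $k$ and have size $O(T\log T)$; see \cite[Ch.~III, \S2]{L}. We enlarge $k$ to contain $\Theta_1$ and $\Theta_2$.

From \eqref{add} we get
\[
\Psi_{x+y}(2z)\Psi_{x-y}(0)=\Psi_x^2\,(\Psi_y'^2-\Psi_y\Psi_y'')-\Psi_y^2\,(\Psi_x'^2-\Psi_x\Psi_x'').
\]
A vector of norm between $4$ and $2^{j+1}+2$ can be written as $x+y$ with $x-y\in\{1,2\}^3$ and $0<|x|,|y|\le2^j+2$. Put $J=\lceil\log_2Y\rceil$. Let $s_j$ be the size of the family with $0<|x|\le2^j+2$ and $a\le T+2(J-j)$. The Leibniz rule gives $s_{j+1}\le4s_j+O(T)$. Hence $s_J\ll4^JT\log T$, which proves the claim.

\subsubsection{Claim B}
\emph{Write $y=\Im(z/\Omega)$. Let $F$ be entire, with $F(z+\Omega)=-F(z)$ and $|F(z)|\le Be^{Cy^2}$. Suppose that $F$ has at least $\nu$ zeros on $\R\Omega/\Z\Omega$, counted with multiplicity, where $\nu$ is large in terms of $C$. Then $|F(z)|\le Be^{-\nu^2/C}$ for $|y|\le1$.}

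Divide $F$ by $\prod\sin(\pi(z-z_i)/\Omega)$, taken over $\nu$ zeros. The quotient has periodic modulus. The maximum principle on $|y|\le Y$ gives $|F|\le Be^{CY^2}(\cosh\pi/\sinh\pi Y)^\nu$ for $|y|\le1$. Take $Y=\nu/C$.

\subsubsection{The auxiliary function}
Write $x=(n,m)$ with $m\in\Z^2$. Put $\xi_i=\zeta(u_i)-\eta u_i/\Omega$ and $\Theta^{nm}=\Theta_1^{nm_1}\Theta_2^{nm_2}$. By the definitions, there is a quadratic form $q_1$ on $\Z^2$ such that
\[
\theta(z+u(n,m))=\Psi_{n,m}(z)\,\theta(u_0)^{n^2}\Theta^{nm}\,e^{q_1(m)}\,e^{z(n\xi_0+m_1\xi_1+m_2\xi_2)-\eta z^2/2\Omega}.
\]
Let $T$ be a large power of $2$, and let $m$ run over $[1,T^4]^2$. For integers $p_m$ and $b\in\Z_{\ge0}^2$, with $|b|=b_1+b_2$, put
\begin{align*}
F_b(z)&=\sum_mp_m\,m^b\,e^{-q_1(m)}\,\theta(z+u(0,m)),\\
E(n,a,b)&=\sum_mp_m\,m^b\,\Theta^{nm}\,\Psi_{n,m}^{(a)}(0)\ \in k.
\end{align*}
Fix $n\ge1$ and $T'\le T$. By the Leibniz rule, the two families $F_b^{(a)}(nu_0)$ and $E(n,a,b)$, indexed by $a+|b|<T'$, are linear combinations of each other. The coefficients are at most $\exp O(n^2+T\log nT)$ in modulus.

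Put $S_j=T^{4+j/3}$ and $T_j=T/2^j$, and consider the statements
\begin{equation}\label{van}
E(n,a,b)=0\quad\text{for }1\le n\le S_j,\ \ a+|b|<T_j.
\end{equation}
For $j=0$ these are at most $T^7$ linear equations over $k$ in $T^8$ unknowns. By Claim A and Siegel's lemma, they have a non-zero integer solution with $\log\max|p_m|\ll T^9\log T$. We fix it.

Suppose that \eqref{van} holds for some $j<12$, and let $|b|<T_{j+1}$. The points $nu_0$ are distinct modulo $\Omega$, so $F_b$ has $\gg S_jT$ zeros on $\R\Omega/\Z\Omega$. Also $\log|F_b(z)|\le O(T^9\log T)+Cy^2$, while $S_j^2T^2\ge T^{10}$. Claim B and Cauchy's inequalities give
\[
\log|E(n,a,b)|\le-cS_j^2T^2\qquad(n\le S_{j+1},\ a+|b|<T_{j+1}),
\]
with $c>0$ independent of $T$. By Claim A, these numbers have size
\[
O(S_{j+1}^2T\log T)=O(S_j^2T^{5/3}\log T).
\]
So they vanish. By induction \eqref{van} holds for $j=12$, and $F_0$ has $\gg T^9$ zeros on $\R\Omega/\Z\Omega$.

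On the other hand, $F_0$ has only $O(M)$ such zeros, where $M=T^8$. To see this, use Jacobi's expansion
\[
\theta(z)=\sum_{r\in\frac12+\Z}\theta_r\,e(rz/\Omega),\qquad|\theta_r|=c_0e^{-c_1r^2},\quad c_0,c_1>0.
\]
The $r$-th Fourier coefficient of $F_0$ is $\theta_rg(r)$, where $g$ is a non-trivial combination of $M$ geometric progressions. Their ratios $\omega_m=e(u(0,m)/\Omega)$ are distinct and have modulus one. Hence $B=\max_{0<r<M}|g(r)|$ is positive.

The product of $\sum_{i\ge0}g(i+\frac12)t^i$ and $\prod(1-\omega_mt)$ is a polynomial of degree less than $M$, with coefficients at most $2^MB$. Apply Cauchy's inequality on $|t|=\frac12$, and repeat the argument for the reversed sequence. This gives $|g(r)|\le Be^{O(M+|r|)}$ for all $r$. Thus
\[
|F_0(z)|\le Be^{O(M)+Cy^2},\qquad\max_{\R\Omega}|F_0|\ge Be^{-O(M^2)}.
\]
Claim B now bounds the number of zeros by $O(M)$. For large $T$ this is a contradiction, and Theorem C is proved.

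\subsection{Deduction of Theorem A(ii)}
Choose points of infinite order $P\in A^{D_1}(\Q)$ and $P_{D_2}\in A^{D_2}(\Q)$, for the $D_2$ in (ii). They belong to distinct Galois characters, so they are independent. Complex conjugation acts on all of them by $\sgn D_1$. After doubling, they have logarithms $u,v_{D_2}\in\R\Omega$, which together with $\Omega$ are linearly independent over $\Q$.

For $v\ne0$ in the $\Z$-span of the $v_{D_2}$, let $\Theta(v)$ be the class of $\theta(u+v)/\theta(u)\theta(v)$ in $\C^\times/\Qb^\times$. It is the polarization of a quadratic form, as in Claim A, so $\Theta$ extends to a homomorphism. By Theorem C its kernel has rank at most one. After omitting at most one $D_2$, it is injective.

The complex N\'eron symbol on $A$ is computed by the function $\log|\sigma(z)e^{-z\eta(z)/2}|$, where $\eta(z)$ is the $\R$-linear quasi-period map. On $\R\Omega$ this function is $\log|\theta(z)|$. Take $a=(P)-(-P)$, $b=(P_{D_2})-(-P_{D_2})$ and $v=v_{D_2}$. Each term of the first sum in \eqref{pair} equals
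\[
\langle a,b\rangle=2\log\Big|\frac{\theta(u-v)}{\theta(u+v)}\Big|.
\]
The second sum is the logarithm of an algebraic number. The quotient $\theta(u-v)/\theta(u+v)$ is real, because $\Lambda$ and $\R\Omega$ are stable under conjugation. Its class is $\Theta(v)^{-2}$. Hence $\exp[P,P_{D_2}]$ has the class $\Theta(v)^{-1}$. By Theorem B, $\eps^{2\beta}$ has the class $\Theta(v)^{\mp\kappa}$ with $\kappa\in\Q^\times$. This proves (ii).

\subsection{Geometric setup}\label{setup}
From now on the admissible pair is fixed, and by symmetry $D_2\ne1$. Let $\Gamma=\Gamma_0(N)$. We identify $z\in\Gamma\backslash\CH$ with the homothety class of the pair of lattices $(\Z z+\Z,\ \Z Nz+\Z)$. For $x\in K$ put $x_t=e^{t/2}x-ie^{-t/2}x'$. The point
\[
z_\alpha(t)=\frac{\alpha_t}{1_t}=\frac{e^t\alpha+e^{-t}\alpha'+i(\alpha-\alpha')}{e^t+e^{-t}}
\]
moves with unit speed from $\alpha'$ to $\alpha$. It corresponds to $((\fa_\alpha)_t,(\fn\fa_\alpha)_t)$, so it has period $R$ modulo $\Gamma$.

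Let $U$ be a function on $\CH$ for which each $U(z_\alpha(t+R))-U(z_\alpha(t))$ is a constant $W_\alpha$. Then $U(z_\alpha(t))$ is the sum of a linear function $(W_\alpha t+J_\alpha)/R$ and a periodic function of mean zero. Put
\[
W(U)=\sum_\alpha\psi(\fa_\alpha)W_\alpha,\qquad
J(U)=\sum_\alpha\psi(\fa_\alpha)\big(J_\alpha-W_\alpha\lambda(\fa_\alpha)\big).
\]

\subsubsection{Claim C}
\emph{The function $I_\psi(s)$ is meromorphic for $\Re s>0$, and}
\[
R\,I_\psi(1+s)=W(\CE)/s+J(\CE)+O(s).
\]
\emph{Moreover $W(\CE)\in\R\Omega$ and $J(\CE)\in\R\Omega+\Q R\Lambda$.}

Termwise integration gives
\[
I(1+s,\alpha)=s\,e^{-s\lambda(\fa_\alpha)}\int_\R\CE\big(\alpha+i(\alpha-\alpha')e^{-t}\big)e^{-st}dt.
\]
The integral over $t<0$ is entire. For $t>0$, the argument of $\CE$ lies at hyperbolic distance $O(e^{-t})$ from $z_\alpha(t)$. Since $y|f|$ is bounded, replacing it by $z_\alpha(t)$ changes the integral by a function holomorphic in $\Re s>-1$. The Laplace transform of a periodic function of mean zero is meromorphic and regular at $0$. This gives the expansion.

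Let $\fa_{\tilde\alpha}=x\fa_\alpha$ with $\Nm x<0$, and put $t_1=\log|x/x'|$. The lattices of $z_{\tilde\alpha}(t)$ are homothetic to the complex conjugates of those of $z_\alpha(t+t_1)$. Since $\CE(-\bar z)=\overline{\CE(z)}$, the difference $\CE(z_{\tilde\alpha}(t))-\overline{\CE(z_\alpha(t+t_1))}$ is a constant in $\Lambda$. Also $\psi(\fa_{\tilde\alpha})=\sgn(D_1)\psi(\fa_\alpha)$. So conjugation multiplies $W(\CE)$ by $\sgn D_1$, and does the same to $J(\CE)$ modulo $\Q R\Lambda$. The claim follows.

\subsubsection{Auxiliary data}
Choose a fundamental discriminant $d$ prime to $2ND$ such that
\[
|d|>4,\quad dD_1<0,\quad\chi_d(p)=\chi_{D_1}(p)\ \text{ for }p\mid N,\quad L(A^d,1)\ne0.
\]
The local conditions give $A^d$ the root number $+1$. By \cite{FH}, infinitely many twists with such prescribed local components have non-zero central value.

Put $q=|d|$, $\delta=q\sqrt D$, $d_i=dD_i$ and $K_i=\Q(\sqrt{d_i})$, with ring of integers $\CO_i$. We take $\sqrt{d_i}\in\CH$, so that $\sqrt{d_1}\sqrt{d_2}=-\delta$. The primes dividing $N$ split completely in $F=K_1K_2$. Choose an ideal of $F$ above $\fn$ with quotient $\Z/N$, and let $\fn_i$ be its intersection with $K_i$. Let $\chi_i(\fc)=\chi_d(\Nm\fc)$ be the genus character of $K_i$, and put
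\[
Z_i=\sum_{[\fc]\in\operatorname{Cl}(K_i)}\chi_i(\fc)\,(\fc,\fn_i\fc).
\]
These are divisors on $X$, and $\deg Z_2=0$.

Let $\st=\sum t_mT_m$ be a rational combination of Hecke operators, with all $m$ prime to $Nd$. We require that $\sum t_m\deg T_m=0$ and that $\st$ acts on $S_2(\Gamma)$ as the orthogonal projection to $f$. Such a $\st$ exists by strong multiplicity one and the inequality $a_\ell\ne\ell+1$. The $m$ can be taken prime to any given integer. Let $V_\st$ be the $\Q$-span of $R$ and of the $\lambda(\fp)$ with $\fp$ dividing one of these $m$. Let $\CM_m$ be the set of integer matrices of determinant $m$ whose lower left entry is divisible by $N$.

\subsection{Local counts}
Fix $m$ prime to $Nd$. The letter $\mu$ denotes an element of $\fn'$ with $\mu-\mu'=m\delta$. For $\ell\mid d$, let $\eta_\ell=(\,\cdot\,,d_1)_\ell$ be the Hilbert symbol. Note that $\mu$ is congruent to a rational integer modulo such an $\ell$. For an integral ideal $\fb$ of $K$ supported above $\ell$, define $c_\ell(\fb)$ as follows.

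(a) If $\ell\nmid d$ and $\fb\mid\mu\fn'^{-1}$, then $c_\ell(\fb)=\psi(\fb)\chi_d(\Nm\fb)$. This is the character of $F/K$.

(b) If $\ell\mid d$ and $\ell\nmid\mu$, then $c_\ell(1)=(\mu/\ell)$, the Legendre symbol.

(c) If $\ell\mid d$, $\ell\mid\mu$ and $\ell$ splits in $K$, then $c_\ell(\fl^{v_\fl(\mu)})=\eta_\ell(\mu_\fl)$ for each of the two primes $\fl\mid\ell$. Here $\mu_\fl$ is the image of $\mu$ in $K_\fl=\Q_\ell$.

All other values are zero. For any integral ideal $\fb=\prod\fb_\ell$ put
\[
c_\mu(\fb)=\prod_\ell c_\ell(\fb_\ell),\qquad\rho_\ell(\mu)=\sum_\fb c_\ell(\fb),\qquad\rho(\mu)=\prod_\ell\rho_\ell(\mu).
\]

An \emph{$\ell$-adic triple} consists of free rank one modules $M_i$ over $\CO_{i,\ell}$ and a $\Z_\ell$-linear map $\phi:M_1\to M_2$. We require that the cokernel has order $|m|_\ell^{-1}$ and that $\phi(\fn_1M_1)\subset\fn_2M_2$. Write $j_i$ for the action of $\sqrt{d_i}$. The \emph{invariant} of the triple is
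\begin{equation}\label{inv}
\tfrac m2\big(\delta-\tfrac12\operatorname{tr}(j_1\phi^{-1}j_2\phi)\big).
\end{equation}
Choose generators $v_i$ of $M_i$, and perfect alternating forms $\omega_i$ with $\phi^*\omega_2=m\omega_1$. Put $c=\omega_2(v_2,j_2v_2)/\omega_1(v_1,j_1v_1)\in\Z_\ell^\times$. The \emph{sign} of the triple is $(c/\ell)$ if $\ell\mid d$, and $1$ otherwise.

\subsubsection{Claim D}
\emph{The invariant of a triple lies in $\fn'\otimes\Z_\ell$. The number of isomorphism classes with invariant $\mu$, counted with signs, is $\rho_\ell(\mu)$.}

Identify $M_i$ with $\CO_{i,\ell}$ by $v_i$. Put $\CR=\CO_{1,\ell}\otimes\CO_{2,\ell}$, and let $x\mapsto\bar x$ conjugate both factors. We identify the fixed algebra in $\CR\otimes\Q$ with $K\otimes\Q_\ell$ by $j_1\otimes j_2=\delta$. Sending $u\otimes v$ to the map $t\mapsto\operatorname{Tr}(\bar ut/j_1)v$ identifies $\CR$ with $\operatorname{Hom}(M_1,M_2)$. The element $x=x_0+x_1j_1+x_2j_2+x_3\delta$ has the matrix
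$2\left(\begin{smallmatrix}-x_1&x_0\\-x_3&x_2\end{smallmatrix}\right)$
in the bases $1,j_i$. Multiplying out, we find that \eqref{inv} equals $c\,x\bar x$.

The level condition says that $x\in\fn_1\otimes\CO_{2,\ell}+\CO_{1,\ell}\otimes\fn_2$. For $\ell\mid N$ this ideal has relative norm $\fn'$, since $\sqrt{d_1}\sqrt{d_2}=-\delta$. So we must count the orbits of $\mathcal U=\CO_{1,\ell}^\times\CO_{2,\ell}^\times$ on the $x$ in this ideal with $x\bar x\in\mu\Z_\ell^\times$. A unit $u$ with $u\bar u\in\Z_\ell$ corresponds to a map of determinant zero, so it is a pure tensor. Thus $\mathcal U=\{u\in\CR^\times:u\bar u\in\Z_\ell^\times\}$.

If $\ell\nmid d$, then $\CR$ is the maximal order and is unramified over $\CO_{K,\ell}$. The norm is surjective on units. Hence the orbits correspond to the integral ideals of $\CR$ of relative norm $\mu\fn'^{-1}$, and there are $\rho_\ell(\mu)$ of them.

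If $\ell\mid d$, then $\CR=\Z_\ell+j_1\CO_{K,\ell}[j_1]$, and the norms from $\mathcal U$ are the squares. For a representative $c$ of each square class, we count the solutions of $x\bar x=\mu/c$ modulo the units of $\CR$ of norm one. For $\ell\nmid\mu$ there is one class if $\mu/c$ is a square modulo $\ell$, and none otherwise. For $\ell\mid\mu$, every solution in $\CR\otimes\Q$ lies in $\CR$. If $\ell$ is inert in $K$, both values of $c$ are squares in $K_\ell$, and their contributions cancel. If $\ell$ splits, solutions exist exactly when $\eta_\ell(\mu_\fl)=\eta_\ell(\mu_{\fl'})=(c/\ell)$. They form two classes, because an element of norm one has residues $(\pm1,\pm1)$ and lies in $\CR$ exactly when these agree. This proves the claim.

\medskip
Let $B_\mu$ be the $\Q$-algebra generated by $j_1,j_2$ with the relations
\[
j_i^2=d_i,\qquad j_1j_2+j_2j_1=-2(\mu+\mu')/m.
\]
It is the quaternion algebra $(d_1,\Nm\mu)$. A triple with invariant $\mu$ makes $M_1\otimes\Q$ a module over $B_\mu\otimes\Q_\ell$, so $B_\mu$ splits at $\ell$. The classes of such triples are then pairs of lattices in the simple module, taken modulo $\Q_\ell^\times$. A definite quaternion algebra ramifies at some finite prime, so
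\begin{equation}\label{zero}
\rho(\mu)=0\quad\text{if }\Nm\mu<0.
\end{equation}

Let $Q_{s-1}$ be the Legendre function of the second kind, and put $x_\mu=|\mu+\mu'|/m\delta$. Both sides of Theorem B will be expressed through
\begin{align*}
\Sigma&=\lim_{s\to1+}\sum_mt_m\sum_{\Nm\mu>0}\sgn(\mu)\rho(\mu)\,Q_{s-1}(x_\mu),\\
\Xi&=\sum_mt_m\sum_{\Nm\mu<0}\sum_\fb c_\mu(\fb)\lambda(\fb).
\end{align*}

\subsection{Heegner divisors}

\subsubsection{Claim E}
\emph{The limit $\Sigma$ exists, and $[\st Z_1,Z_2]\equiv-\frac12(\Sigma+\Xi)$ modulo $V_\st$.}

We treat the two sums in \eqref{pair} separately.

\subsubsection{Archimedean places}
For divisors of degree zero away from the cusps, the complex symbol is the limit at $s=1$ of the resolvent kernel \cite[II.2]{GZ}. With $z_i\in\CH$ representing the points of $Z_i$, this gives
\[
\langle\st Z_1,Z_2\rangle=-\lim_{s\to1+}\sum_mt_m\sum_{z_1,z_2}\chi_1\chi_2\sum_{\gamma\in\CM_m/\pm1}Q_{s-1}\big(\cosh\operatorname{dist}(\gamma z_1,z_2)\big).
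\]
Define global triples like the local ones, with $M_i$ fractional ideals of $K_i$ and $\phi$ of index $m$. The terms above correspond to the classes of global triples in which $\phi$ preserves orientation.

Split any $\phi$ into its $\C$-linear and antilinear parts $\phi_\pm$. Then \eqref{inv} gives
\begin{equation}\label{pm}
\mu=\frac{m}{\det\phi}\,\delta\det\phi_+,\qquad\mu'=-\frac{m}{\det\phi}\,\delta\det\phi_-.
\end{equation}
So $\mu$ is totally positive if $\phi$ preserves orientation, and totally negative otherwise. In the first case $\tanh^2(\operatorname{dist}/2)=\mu'/\mu$, that is, $\cosh\operatorname{dist}=x_\mu$. The triples of the second kind play the same role for $\langle\st Z_1,\bar Z_2\rangle$.

The oriented perfect form on an ideal $\fc$ satisfies $\omega(v,j_iv)=2\Nm v/\Nm\fc$. Hence the product of the local signs is $\chi_1\chi_2$ in the first case and $\sgn(d)\chi_1\chi_2$ in the second.

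If local triples with invariant $\mu$ exist at every prime, then $B_\mu\simeq M_2(\Q)$. The global classes are then pairs of lattices in $\Q^2$ modulo $\Q^\times$. At almost all primes there is just one local class, and $\Q$ has class number one. So the set of global classes is the product of the local sets, and its signed count is $\rho(\mu)$. In particular the limit $\Sigma$ exists, and
\[
\langle\st Z_1,Z_2\rangle-\sgn(d)\langle\st Z_1,\bar Z_2\rangle=-\Sigma.
\]

Let $\tau\in\operatorname{Gal}(\Qb/\Q)$. By complex multiplication and genus theory, $\tau Z_i$ equals $\chi_d(\tau)Z_i$ if $\tau$ fixes $K_i$, and $\sgn(d)\chi_d(\tau)\bar Z_i$ otherwise. The symbol is unchanged when both divisors are conjugated. So $\langle\tau\st Z_1,\tau Z_2\rangle$ equals $\langle\st Z_1,Z_2\rangle$ if $\tau$ fixes $\sqrt D$, and $\sgn(d)\langle\st Z_1,\bar Z_2\rangle$ if it does not. The archimedean part of \eqref{pair} is therefore $-\frac12\Sigma$.

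\subsubsection{Finite places}
We have $\lambda(\fp)\in\Q R$ unless $\fp$ is split. So let $p=\fp\fp'$ split in $K$ and divide none of the $m$. Fix a place $w$ of $\Qb$ above $\fp$, and normalize its symbol $i$ by $\operatorname{ord}p=1$. We show that
\begin{equation}\label{fin}
i(\st Z_1,Z_2)=-\sum_mt_m\sum_{\Nm\mu<0}\rho_p'(\mu)\prod_{\ell\ne p}\rho_\ell(\mu),
\end{equation}
where $\rho'_p(\mu)=\sum_\fb c_p(\fb)v_{\fp'}(\fb)$. The places above $\fp$ contribute $-\frac12i(\st Z_1,Z_2)\lambda(\fp)$ to \eqref{pair}. Since $\lambda(\fp)\equiv-\lambda(\fp')$, the total is then $-\frac12\Xi$, as required. Only those $\mu$ for which $B_\mu$ ramifies exactly at $p$ and $\infty$ contribute to \eqref{fin}.

Suppose first that $p$ splits in $K_1$, and hence in $K_2$. There is no such $\mu$. The points of $\st Z_1$ and $Z_2$ reduce to ordinary curves with different endomorphism algebras, so they do not meet. If $p\mid N$, all points of $Z_2$ reduce to smooth points of one component \cite[III.3]{GZ}. As $\deg Z_2=0$, there is no vertical correction. Both sides of \eqref{fin} vanish.

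Otherwise $p\nmid N$, and $K_1,K_2$ have the same completion $F_w$. Let $e_p$ be its ramification index and $\CO_w$ its ring of integers. Let $\mathcal W$ be the ring of integers of its completed maximal unramified extension, and let $\varpi\in\CO_w$ be a uniformizer. We use three known facts.

(1) Reduction is a bijection from the points of $Z_i$ to the classes of supersingular curves with a normalized action of $\CO_i$. Here normalized means that $\CO_i$ acts on the Lie algebra through $w$. The points are represented by curves $E_i$ over $\mathcal W$; see \cite{G} and \cite[III.7]{GZ}.

(2) Two distinct non-cuspidal sections of $X$ over $\mathcal W$ with good reduction meet with multiplicity $\frac12\sum_{k\ge1}\#\operatorname{Isom}_{\mathcal W/\varpi^k}$; see \cite[III.6]{GZ} and \cite[\S4]{C}.

(3) The formal groups of $E_1$ and $E_2$ are $\CO_w$-isomorphic to the canonical lifting. Its endomorphism ring modulo $\varpi^k$ is $\CO_w+\varpi^{k-1}\CO_B$, where $\CO_B$ is the maximal order of the quaternion division algebra over $\Q_p$ \cite{G}.

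By (1) and (2), the intersection number of $T_mZ_1$ and $Z_2$ is a sum over the classes of triples $(\bar E_1,\bar E_2,\phi)$. The actions are normalized, and $\phi$ is an isogeny of degree $m$ respecting the level. A triple contributes $\chi_1\chi_2\,k/e_p$, where $k$ is the largest integer such that $\phi$ lifts modulo $\varpi^k$.

Define $\mu$ by \eqref{inv}. On formal groups, split $\phi$ into its $\CO_w$-linear and antilinear parts. Then \eqref{pm} holds in $K_\fp=\Q_p$, with degrees in place of determinants. We have $\CO_B=\CO_w\oplus\CO_wj$ with $j$ antilinear. The norm of $j$ has valuation $1$ if $e_p=1$. It has valuation $0$ if $e_p=2$, in which case $p\mid d$ is odd. Putting $v=v_{\fp'}(\mu)$, we get from (3)
\[
k=(v+1)/2\quad(e_p=1),\qquad k=v\quad(e_p=2).
\]

Now fix $\mu$, and identify $B_\mu$ with $\operatorname{End}(E)\otimes\Q$ for a supersingular curve $E$. Ignore the normalization of the actions for the moment. By the Skolem--Noether theorem, a triple with invariant $\mu$ admits a $B_\mu$-equivariant quasi-isogeny $E\to\bar E_1$, unique up to $\Q^\times$. So its class is given by an $\ell$-adic triple for every $\ell\ne p$, and by the parity of $\operatorname{ord}_p$ of the degree of this quasi-isogeny. Changing the parity applies Frobenius to the triple. Reduction preserves Tate modules and Weil pairings for $\ell\ne p$, so the factor of $\chi_1\chi_2$ at such an $\ell$ is the local sign. These primes give $\prod_{\ell\ne p}\rho_\ell(\mu)$. It remains to see that $p$ gives $-\rho'_p(\mu)$.

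Let $e_p=1$. Exactly one parity normalizes the action of $\CO_1$. If it also normalizes that of $\CO_2$, then $v$ is odd. If it does not, replacing $j_2$ by $-j_2$ turns $\mu$ into $-\mu'$ and shows that $v_\fp(\mu)$ is odd. Only one of $\fp,\fp'$ divides $\mu$, because $\mu-\mu'$ is a unit at $p$. Thus the factor is $(v+1)/2$ if $v$ is odd, and $0$ if $v=0$. In both cases it equals $-\sum_{k\le v}(-1)^kk=-\rho'_p(\mu)$.

Let $e_p=2$. Both parities are normalized. The map $\phi_+$ lifts to $\mathcal W$, so it acts on the $p$-adic Tate modules of the generic fibres. Write $\phi_+v_1=bv_2$ with $b\in\CO_w$. The Weil pairings satisfy
\[
\Nm(b)\,\omega_2(v_2,j_2v_2)=\frac{\sqrt{d_2}}{\sqrt{d_1}}\deg(\phi_+)\,\omega_1(v_1,j_1v_1)=\frac{\mu_\fp}{-d_1}\,\omega_1(v_1,j_1v_1).
\]
As $-d_1$ is a norm from $F_w$, the factor of $\chi_1\chi_2$ at $p$ is $\eta_p(\mu_\fp)$. This equals $-\eta_p(\mu_{\fp'})$, since $B_\mu$ ramifies at $p$. The two parities together give $-\eta_p(\mu_{\fp'})v=-\rho'_p(\mu)$. This proves \eqref{fin} and Claim E.

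\subsection{Closed geodesics}
For $g\in\CM_{qm}$, put $\chi(g)=\chi_d(u)$ if the top row of $g$ is $u$ times the bottom row modulo $q$, with $u$ prime to $q$. Otherwise put $\chi(g)=0$. The geodesics $\Re gz=0$ form a locally finite family. For a point $z_0$ lying on none of them, define
\[
S_m(z)=\sum_{g\in\CM_{qm}/\pm1}\chi(g)\big(1_{\Re gz>0}-1_{\Re gz_0>0}\big).
\]
Let $T_m$ act on functions on $\CH$ by the usual upper triangular representatives $\gamma$. Each $g\in\CM_{qm}$ is uniquely $g_1\gamma$ with $g_1\in\CM_q$, and $\chi(g)=\chi(g_1)$. So $T_mS_1-S_m$ is an integer constant.

The function $S_1$ jumps along the preimage of
\[
\mathcal S=\sum_{u\bmod q}\chi_d(u)\{-u/q,\infty\}.
\]
This is a closed cycle on $X$, since the cusps $-u/q$ are all equivalent. Its period is $\Omega_d=\int_{\mathcal S}d\CE=\pm\sqrt d\,L(A^d,1)$, a non-zero element of $\Lambda$ perpendicular to $\Omega$.

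The number $S_1(\gamma z)-S_1(z)$ is the intersection number of the loop $\gamma\in\Gamma$ with $\mathcal S$. Take the harmonic form on $X$ with these periods, and let $U_1$ be its primitive vanishing at $i\infty$. Then $U_1-S_1$ is $\Gamma$-invariant and bounded. Put $U=\st U_1$ and $h=U-\st S_1$. The function $h$ has mean zero, because $\st$ has degree zero. The form $dU$ is the $f$-component of the Poincar\'e dual of $\mathcal S$. Integrating it against $d\CE$ gives
\begin{equation}\label{U}
U=\pm\frac{\Im(\bar\Omega_d\,\CE)}{V\deg\Phi},\qquad V=\operatorname{area}(\C/\Lambda).
\end{equation}

\subsubsection{Claim F}
\emph{We have $W(U)=0$ and $J(U)\equiv-2(\Sigma+\Xi)$ modulo $\Q R$.}

We parametrize the geodesics $\Re gz=0$ by ideals, and then treat $\st S_1$ and $h$ in turn.

\subsubsection{Parametrization by ideals}
Write $\fa=\fa_\alpha$, so that $\Nm\fa=(\alpha-\alpha')/\sqrt D$. The map $g\mapsto(x,y)^t=g(\alpha,1)^t$ identifies $\CM_{qm}$ with the pairs in $\fa\times\fn\fa$ for which $\mu=xy'/\Nm\fa$ satisfies $\mu-\mu'=m\delta$. Since $gz_\alpha(t)=x_t/y_t$, we have
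\begin{equation}\label{ratio}
\frac{\Re gz_\alpha(t)}{\Im gz_\alpha(t)}=\sgn(xy)\sqrt{|x_\mu^2-1|}\cdot
\begin{cases}\cosh(t-t_0),&\Nm\mu>0,\\ \sinh(t-t_0),&\Nm\mu<0,\end{cases}
\end{equation}
where $t_0=\frac12\log|x'y'/xy|$. Write $x\CO_K=\fa\fb$ and $\varsigma=\sgn\Nm x$. For fixed $\mu$, the data $(\alpha,x,y)$ modulo $\pm\eps^\Z$ correspond bijectively to the pairs $(\fb,\varsigma)$ with $\fb\mid\mu\fn'^{-1}$ and $\varsigma=\pm1$. We claim that
\begin{align}
t_0+\lambda(\fa)&\equiv\tfrac12\log|\mu/\mu'|-\lambda(\fb)\pmod{\Q R},\label{t0}\\
\psi(\fa)\chi(g)\sgn(xy)&=\sgn(\mu')\,c_\mu(\fb).\label{sign}
\end{align}

The first relation is immediate. For the second, let $\ell\mid d$, and divide $x,y$ by a local generator of $\fa$. The resulting $x_0,y_0$ are not both divisible by $\ell$, because $\ell^2\nmid qm$. If $\ell\nmid\mu$, they are units and proportional modulo $\ell$. If $\ell\mid\mu$, they are non-zero and proportional modulo $\ell$ exactly when $\ell=\fl\fl'$ and both are divisible by $\fl$ but not by $\fl'$. This happens exactly when $\fb_\ell=\fl^{v_\fl(\mu)}$. In these two cases the ratio $u$ is congruent to $x'/y'=\varsigma\Nm\fb/\mu$, modulo $\ell$ and modulo $\fl$ respectively. Hence
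\[
\chi(g)=\prod_{\ell\mid d}\eta_\ell(\varsigma\Nm\fb)\,c_\ell(\fb_\ell).
\]
Also $\sgn(xy)=\varsigma\sgn\mu'$ and $\psi(\fa)=\psi(x\CO_K)\psi(\fb)$. So we must evaluate
\[
\varsigma\,\psi(x\CO_K)\,\psi(\fb)\prod_{\ell\mid d}\eta_\ell(\varsigma\Nm\fb),
\]
which is multiplicative in $(\fb,\varsigma)$. At $\varsigma=-1$ it is $-\sgn(D_1)\sgn(d)=1$. At a prime $\fb$ not dividing $d$ it is $\psi(\fb)\chi_d(\Nm\fb)$. At a split prime above $\ell\mid d$ it is $(D_1/\ell)^2\prod_{\ell'\mid d}(\ell,d)_{\ell'}=1$, by the product formula. This proves \eqref{sign}.

\subsubsection{The step function}
By \eqref{ratio}, up to an integer constant we have
\[
S_m(z_\alpha(t))=\sum\chi(g)\sgn(xy)\lfloor(t-t_0)/R\rfloor.
\]
The sum is over the $g$ with $\Nm\mu<0$, modulo $\pm\eps^\Z$. For these $\mu'<0$. The linear part of $\lfloor t\rfloor$ is $t-\frac12$. So \eqref{t0} and \eqref{sign} give
\begin{align*}
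W(S_m)&=-2\sum_{\Nm\mu<0}\rho(\mu),\\
J(S_m)&\equiv2\sum_{\Nm\mu<0}\sum_\fb c_\mu(\fb)\big(\tfrac12\log|\mu/\mu'|-\lambda(\fb)\big).
\end{align*}
By \eqref{zero}, we get $W(\st S_1)=0$ and $J(\st S_1)\equiv-2\Xi$.

\subsubsection{The invariant function}
We have $W(h)=0$ and $J(h)=\sum_\alpha\psi(\fa_\alpha)\int_0^Rh(z_\alpha(t))\,dt$. Let $\Delta$ be the positive Laplacian, and for $s>1$ put
\[
h_s=s(s-1)\big(\Delta+s(s-1)\big)^{-1}h.
\]
Thus $h_s$ is the average of $h$ against the radial probability kernel $\frac{s(s-1)}{2\pi}Q_{s-1}(\cosh\operatorname{dist})$. Since $h$ has mean zero, $h_s\to0$ in $L^2(\Gamma\backslash\CH)$ as $s\to1$. Both $h_s$ and $\Delta h_s$ are uniformly bounded, so the convergence is locally uniform.

Let $\varphi_s(\sinh r)$ be the mass which this kernel gives to a half-plane at distance $r$ from the centre. It is a bounded solution of $\partial_r^2\varphi+\tanh r\,\partial_r\varphi=s(s-1)\varphi$ on $r>0$. Therefore
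\[
\varphi_s(y)=C_s(1+y^2)^{-s/2}\,{}_2F_1\Big(\frac s2,\frac s2;s+\frac12;\frac1{1+y^2}\Big),
\]
where $C_s$ is fixed by $\varphi_s(0)=\frac12$. At $s=1$ this formula becomes $\frac1\pi\arctan(1/y)$. The mean of $U$ over any circle is its value at the centre. Averaging $h=U-\st S_1$ over circles, we obtain
\[
h(z)-h_s(z)=-\sum_mt_m\sum_{g\in\CM_{qm}/\pm1}\chi(g)\sgn(\Re gz)\,\varphi_s\Big(\frac{|\Re gz|}{\Im gz}\Big).
\]

Integrate this over $z_\alpha([0,R])$ and unfold. By \eqref{ratio}, a term with $\Nm\mu<0$ is odd about $t_0$ and contributes zero. A term with $\Nm\mu>0$ produces $G_s(x_\mu)$, where
\[
G_s(x)=\int_\R\varphi_s\big(\sqrt{x^2-1}\cosh t\big)\,dt.
\]
Differentiation under the integral gives $G_1=Q_0$. For $x\ge2$, each of $G_s(x)$ and $Q_{s-1}(x)$ equals a positive constant times $x^{-s}$, plus $O(x^{-3})$. The constants are continuous in $s\in[1,2]$, and the error is uniform. The number of terms with a given $\mu$ is bounded by a divisor function. Hence the unfolding converges absolutely for $s>1$. Since the limit $\Sigma$ exists, dominated convergence lets us replace $G_s$ by $Q_{s-1}$ as $s\to1$. By \eqref{sign} we get $J(h)=-2\Sigma$. Claim F follows.

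\subsection{End of the proof}\label{end}
By Claim F and \eqref{U}, the number $W(\CE)\in\R\Omega$ is parallel to $\Omega_d$. So it is zero. By Claim C, the function $I_\psi$ is regular at $1$, and $R\,I_\psi(1)=J(\CE)\equiv\beta R\Omega$ modulo $\Q R\Lambda$ with $\beta$ real.

Let $y_i=\Phi(Z_i)\in A(\Qb)$. The operator $\st$ kills the cusp $\infty$, and acts on the Jacobian of $X$, tensored with $\Q$, as $\Phi^*\Phi_*/\deg\Phi$. The projection formula for N\'eron symbols gives $[\st Z_1,Z_2]=[y_1,y_2]/\deg\Phi$. Claims E and F now yield
\begin{equation}\label{gkz}
\frac{\sqrt q\,L(A^d,1)\,|\Omega|}{V}\,\beta R\equiv\pm4\,[y_1,y_2]
\end{equation}
modulo $V_\st$. The factor in front of $\beta R$ is the non-zero integer $\pm\Im(\bar\Omega_d\Omega)/V$.

Neither side of \eqref{gkz} depends on $\st$. Note that $\lambda(\fb)\in\Q R$ only if $\fb=\fb'$. So for two choices of $\st$ involving disjoint sets of primes, the spaces $V_\st$ meet in $\Q R$. Hence \eqref{gkz} holds modulo $\Q R$.

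Finally we use the Gross--Zagier formula for the character $\chi_i$ of $K_i$, in the form \cite[Theorem 1.1]{CST}. The height over $K_i$ is $2\hat h$, and $4\pi^2(f,f)=V\deg\Phi$. The formula therefore reads
\[
L'(A^{D_i},1)\,L(A^d,1)=\frac{4V}{\sqrt{|d_i|}}\,\hat h(y_i).
\]
If $L''(A/K,\psi,1)=0$, one of the $y_i$ is torsion, and \eqref{gkz} shows that $\beta$ is rational. This is Theorem A(i).

Otherwise Kolyvagin's theorem \cite{K} shows that $A^d(\Q)$ is finite and that $A^{D_i}(\Q)$ has rank one. The point $2y_i$ lies in $A^d(\Q)+A^{D_i}(\Q)$. So $y_i=r_iP_i$ modulo torsion, with $r_i\in\Q^\times$. The last display gives
\[
4r_1r_2=\pm\frac{\sqrt q\,L(A^d,1)\,|\Omega|}{V}\,\kappa.
\]
Thus $\kappa$ is rational, and \eqref{gkz} becomes $\beta R\equiv\pm\kappa[P_1,P_2]$. This proves Theorem B and completes the proof of Theorem A.

\end{document}
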